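# The Price of Mergeability for Deterministic Quantile Sketches

Claude

*Autonomous unpublished manuscript*

A quantile sketch with additive error $\varepsilon$ fits into $O(\varepsilon^{-1})$ memory words if it is deterministic and reads one stream, and also if it is randomized and fully mergeable. For sketches that are both deterministic and fully mergeable, the best bound over a universe of size $U$ has been the $O(\varepsilon^{-1}\log U)$ words of the $q$-digest from 2004.

We give a deterministic fully mergeable sketch of $O(\varepsilon^{-1}\log\log U)$ words, and we prove that the factor $\log\log U$ cannot be removed. When $U$ and the input size $N$ are polynomially related, the bound is optimal for all $\varepsilon$ between $\min(U,N)^{-1/2}$ and $2^{-(\log\log U)^4}$. The lower bound counts bits and assumes nothing about how the sketch works. Merging is therefore strictly harder than streaming for quantiles. For relative error, the same proof shows that deterministic fully mergeable sketches exceed the offline optimum by at least the same factor.

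## 1 Introduction

The rank $R(x)$ of $x$ in a multiset of $n$ items is the number of items that are at most $x$. A quantile sketch is a short description of the multiset from which all ranks can be estimated, either with *additive error* $\varepsilon n$ or with *relative error* $\varepsilon R(x)$. When the data is spread over many machines, the sketch must also support merging. It is *fully mergeable* [ACH+13] if its guarantees on size and error survive every sequence of pairwise merges. Streaming is the special case in which one of the two merged sketches always holds a single item.

A recurring question is whether full mergeability costs any space. For relative error, Domes and Veselý [DV25] asked whether a fully mergeable sketch can approach the $\Theta(\varepsilon^{-1}\log(\varepsilon N))$ words that are needed offline. They later came close with a randomized sketch [DV26]. For additive error and constant failure probability, the randomized KLL sketch [KLL16] is fully mergeable and has the optimal size $O(\varepsilon^{-1})$.

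The deterministic case is less understood. Gupta, Singhal and Wu [GSW24] reached $O(\varepsilon^{-1})$ words for streams over a universe of size $U$, and left a fully mergeable version as an open direction. The $q$-digest [SBAS04], from which their sketch derives, is fully mergeable but larger by a factor of $\log U$.

We show that no fully mergeable version of the same size exists, and we determine the overhead. Suppose that $U=N^{\Theta(1)}$ and $\varepsilon\ge\min(U,N)^{-1/2}$. For deterministic fully mergeable sketches with additive error,

$$O(\varepsilon^{-1}\log\log U)\ \text{ words suffice, and }\ \Omega\Big(\varepsilon^{-1}\min\big\{\log\log U,\ (\log\varepsilon^{-1})^{1/4}\big\}\Big)\ \text{ words are necessary.}$$

The upper bound (Theorem 1) holds for all values of the parameters. The lower bound (Theorem 2) matches it once $\varepsilon\le 2^{-(\log\log U)^4}$. To our knowledge, this is the first separation between streaming and full mergeability for quantiles.

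For relative error, the lower bound gains a further factor of $\log N$. The offline bound, which is the target of the question in [DV25], is thus out of reach for deterministic sketches, even outside the comparison model.

**Organization of the paper.** Sections 1.1 and 1.2 explain the ideas and discuss earlier work, and Section 2 fixes the model. The sketch is described in Section 3 and analyzed in Section 4. Section 5 proves the lower bound and can be read independently. Section 6 lists what remains open.

### 1.1 Technical overview

**The sketch.** As in the $q$-digest, we let the error at $x$ grow with the depth of $x$ in the dyadic tree. This kind of error does not accumulate under merges. We show that only $O(\varepsilon^{-1}\log U)$ *critical points* need their whole allowance, so new data must be counted accurately only at these points. Following [GSW24], we count it with streaming sketches whose universe is this small set.

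The errors of the inner sketches do accumulate, and we control them by small-to-large charging. Let $w$ be the word size. When a sketch is merged into one that is $2^r$ times larger, its items can afford a new error of about $\varepsilon r/w$ each, because the values of $r$ along a path of the merge tree sum to at most $w$. This accuracy takes about $w/(\varepsilon r)$ counters of $O(r)$ bits, which is $O(\varepsilon^{-1})$ words regardless of $r$. We keep one inner sketch for each of $O(\log\log U)$ ranges of $r$.

**The lower bound.** We show that this accounting is essentially forced. Consider $T$ geometrically spaced input sizes. A counting argument, which extends Wang's potential function for approximate counting [Wan25], says that a sketch can follow merges with inputs $j$ sizes below its own exactly at only $d_j$ places. The sum of the $d_j$ is at most about $T$ times the number of words. Elsewhere, an adversary can shift mass of order $1/d_j$ and increase the uncertainty by that amount.

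Suppose that these increments add up along the merge tree. Repeating such a merge $T/j$ times then forces $d_j\gtrsim T/(\varepsilon j)$, and the harmonic sum gives $\varepsilon^{-1}\log T$ words.

The difficulty is that the increments need not add up. A small sketch could spend its accuracy at the places that will matter in later merges. We therefore build a martingale of input distributions in which each distribution hides these places. A coupling based on Marton's inequality [Mar96] lets the adversary shift mass without changing the law of the distribution, so that the shifts reveal nothing either.

### 1.2 Related work

In the comparison model, the deterministic streaming complexity for additive error is $\Theta(\varepsilon^{-1}\log(\varepsilon N))$ items, by Greenwald and Khanna [GK01] and Cormode and Veselý [CV20]. The older sketch of Manku, Rajagopalan and Lindsay [MRL98] is fully mergeable and stores $O(\varepsilon^{-1}\log^2(\varepsilon N))$ items. Lower bounds in this model do not apply to sketches of integers.

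For integers, the sketch of [GSW24] takes $O(\varepsilon^{-1}(\log(\varepsilon N)+\log(\varepsilon U)))$ bits, and Wang [Wan25] completed the proof that this is optimal for deterministic streaming. Like Wang, we label each state by the extreme counts consistent with it, an idea that appears earlier in [ABJ+22].

For relative error, ReqSketch [CKL+23] and its variant with adaptive compactors [DV25] are randomized and fully mergeable, and use $O(\varepsilon^{-1}\log^{1.5}(\varepsilon N))$ words. Nearly optimal randomized bounds were obtained in [GSWY25] for streams and in [DV26] under merges. The deterministic fully mergeable sketch of Cormode et al. [CKMS06] uses $O(\varepsilon^{-1}\log(\varepsilon N)\log U)$ words.

## 2 Preliminaries

- An input is a multiset of $n\le N$ items from $[U]=\{1,\dots,U\}$. The parameters $\varepsilon$, $N$ and $U$ are known in advance. We put $R(0)=0$.
- A deterministic fully mergeable sketch consists of a state for each single item, a merge function on pairs of states, and a query function. The answers must be correct for every merge tree with at most $N$ leaves.
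- The size of a sketch is the number of bits in a state. Neither of our bounds restricts the computation inside a merge or a query.
- Logarithms are binary unless written $\ln$. A word has $w=\log(NU)$ bits.

We use Hoeffding's inequality and two other known results.

**Fact 1** ([GSW24, Theorem 1.2]). *For $0<\gamma<1$, there is a deterministic streaming sketch over a universe of size $m$ that, after any $t\le W$ insertions, estimates each rank $R(x)$ by a value in $[R(x)-\gamma t,\,R(x)]$. It uses $O(\gamma^{-1}(\log(2+\gamma W)+\log(2+\gamma m)))$ bits.*

The cited guarantee is two-sided. To obtain this form, use accuracy $\gamma/2$ and subtract $\gamma t/2$.

**Fact 2** (Marton [Mar96]). *Let $\pi$ be a distribution on $\Omega^C$, where $\Omega$ is finite, and let $\mathrm{KL}$ be its relative entropy, in nats, with respect to the uniform distribution. Then $\pi$ can be coupled with the uniform distribution so that the expected number of differing coordinates is at most $\sqrt{C\cdot \mathrm{KL}/2}$.*

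## 3 Description of the Algorithm

We may assume that $U=2^u$ with $u\ge2$. Set

$$\alpha=\frac{\varepsilon}{2u},\qquad \beta=\frac{\varepsilon}{6w},\qquad r_0=\Big\lceil \frac wu+\log(2u)\Big\rceil,\qquad r_j=2^jr_0 .$$

For $x\in\{0,\dots,U\}$, let $\operatorname{dep}(x)\le u$ be the least $k\ge 0$ such that $x$ is a multiple of $U/2^k$.

**Definition 1** (Estimate). An *$e$-estimate* of an input of size $n$ is a nondecreasing integer function $A$ on $\{0,\dots,U\}$ with $A(0)=0$ and
$$0\le R(x)-A(x)\le \alpha n\operatorname{dep}(x)+e\qquad\text{for all }x .$$

The sum of an $e_1$-estimate and an $e_2$-estimate is an $(e_1+e_2)$-estimate of the union of the two inputs.

### 3.1 Compression

Given an estimate $A$ of an input of size $n$, we grow a tree of dyadic intervals, each with a number called its *cap*. The root is $(0,U]$ with cap $A(U)$. A node $(a,b]$ with cap $\kappa$ is *split* if $b-a\ge2$ and $\kappa-\alpha n\ge A(a)$. With $y=(a+b)/2$, its children are

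- $(a,y]$ with cap $\min\{A(y),\,\kappa-\alpha n\}$, and
- $(y,b]$ with cap $\kappa-\alpha n$.

The set $P$ of *critical points* consists of the endpoints and integer midpoints of all nodes. Let $g=\lceil\beta n2^{-r_0-1}\rceil$. We define $A_0(x)$ as the value of $A$ at the largest critical point not exceeding $x$, rounded down to a multiple of $g$. The pair $(P,A_0)$ is the *compression* of $A$.

### 3.2 The sketch

**Basic sketch design.** The sketch stores $n$ and a *base* $(P,A_0)$, which was obtained by compression when the input had size $n_0\le n$. The other $n-n_0<n_02^{-r_0}$ items are represented in *buffers*, each an instance of Fact 1:

- The *coarse buffer* has universe $[U]$ and accuracy $\varepsilon$.
- For each $j\ge0$ with $r_j\le w$, the *fine buffer* $j$ has universe $P$ and accuracy $\beta r_j$. One insertion into it stands for $g_j=\lceil\beta n_04^{-r_j}\rceil$ items.

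The sketch of a single item has the compression of its exact rank function as the base, and its buffers are empty.

**Answering queries.** Let $G$ and $G_j$ denote the rank estimates of the buffers, and put
$$\hat A(x)=\begin{cases}A_0(x)+\sum_j g_jG_j(x)&\text{if }x\in P,\\ A_0(x)+G(x)&\text{otherwise,}\end{cases}$$
with $\hat A(0)=0$. The sketch answers $A(x)=\max_{0\le y\le x}\lceil\hat A(y)\rceil$.

**Merging two sketches.** Let the sketches have input sizes $n_1\ge n_2$ and answer functions $A_1,A_2$. Let $n=n_1+n_2$, and let $n_0$ be the base size of the first sketch.

1. If $n-n_0\ge n_02^{-r_0}$, we *rebuild*. The new base is the compression of $A_1+A_2$, and the buffers are empty.
2. Otherwise, the first sketch *absorbs* the second. Choose $j$ with $r_j\le\log(n_0/n_2)<2r_j$, which exists because $n_2<n_02^{-r_0}$. Insert into the coarse buffer the multiset with rank function $A_2$. Insert into fine buffer $j$ the multiset over $P$ with rank function $\lfloor A_2/g_j\rfloor$.

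## 4 Analysis

**Theorem 1.** *For every $0<\varepsilon<1$, $N\ge1$ and $U\ge4$, there is a deterministic fully mergeable sketch that estimates all ranks of an input of size $n\le N$ within $\varepsilon n$ and uses $O(\varepsilon^{-1}\log(NU)\log\log U)$ bits, that is, $O(\varepsilon^{-1}\log\log U)$ words.*

The theorem follows from Lemmas 1 and 3.

### 4.1 The space bound

**Observation 1.** *Compression splits at most $1/\alpha$ nodes. Hence $|P|\le m:=\lfloor2/\alpha\rfloor+3$.*

*Proof.* The cap $\kappa$ of a node $(a,b]$ is at most $A(b)$. If the node is split, then $(\kappa-\alpha n,\kappa]\subseteq(A(a),A(b)]$, and all its descendants have caps at most $\kappa-\alpha n$. These intervals of length $\alpha n$ are therefore disjoint subsets of $(0,n]$. ∎

**Lemma 1** (The space bound). *The sketch uses $O(\varepsilon^{-1}w\log u)$ bits.*

*Proof.* The shape of the tree determines $P$ and takes $O(m)$ bits. In units of $g$, the values of $A_0$ on $P$ form a nondecreasing sequence of integers bounded by $W=2^{r_0+1}/\beta$. Since $W/m\le 3r_02^{r_0}$, this sequence takes
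$$O(m\log(2+W/m))=O(mr_0)=O(\varepsilon^{-1}(w+u\log u))$$
bits. The coarse buffer and the numbers $n,n_0$ take $O(\varepsilon^{-1}w)$ bits.

Fine buffer $j$ receives at most $n_0/g_j\le4^{r_j}/\beta$ insertions, and $\beta r_jm=O(r_j)$. By Fact 1, it takes $O((\beta r_j)^{-1}r_j)=O(\varepsilon^{-1}w)$ bits. Since $r_0\ge w/u$, there are at most $1+\log u$ fine buffers. ∎

### 4.2 The error bound

Apart from the rounding, compression keeps the error within its allowance. It also frees $\alpha n$ of the allowance at every point that is not critical.

**Lemma 2** (Compression). *If $A$ is an $e$-estimate, then $A_0$ is an $(e+g-1)$-estimate. Moreover, every $x\notin P$ satisfies*
$$R(x)-A_0(x)\le\alpha n(\operatorname{dep}(x)-1)+e+g-1 .$$

*Proof.* Clearly $A_0$ is nondecreasing, $A_0\le A\le R$, and at critical points only the rounding matters.

We claim that every node $(a,b]$ at depth $k$ with cap $\kappa$ satisfies
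$$R(b)\le\kappa+k\alpha n+e .$$
This holds at the root. It passes to a child with cap $\kappa-\alpha n$ because $R$ is nondecreasing. For a left child with cap $A(y)$, it follows from Definition 1, since $\operatorname{dep}(y)$ is the depth of that child.

A point $x\notin P$ lies strictly inside an unsplit node $(a,b]$ at some depth $k$ and is not its midpoint. Thus $\operatorname{dep}(x)\ge k+2$ and $\kappa<A(a)+\alpha n$. The claim gives $R(x)\le A(a)+(k+1)\alpha n+e$, while $A_0(x)\ge A(a)-(g-1)$. ∎

**Lemma 3** (The error bound). *Let $e(n)=3\beta n\log n$. Every sketch built by merges satisfies the following invariants.*

- **(I1)** *The base satisfies both conclusions of Lemma 2 for its own input of size $n_0$, with $e(n_0)$ in place of $e+g-1$.*
- **(I2)** *The answer function is an $(e(n)-\beta(n-n_0))$-estimate.*

*In particular, the error is at most $\alpha nu+e(n)\le\varepsilon n$.*

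*Proof.* We use induction on the merge tree. For a single item, $g=1$ and Lemma 2 gives both invariants.

Consider a rebuild. Since $e(n)\ge e(n_1)+e(n_2)+3\beta n_2$, invariant (I2) shows that $A_1+A_2$ is an $(e(n)-\beta(n-n_0))$-estimate, where $n_0$ is the old base size. The condition for rebuilding implies $n-n_0\ge n2^{-r_0-1}$, so $g-1\le\beta(n-n_0)$. Lemma 2 gives both invariants for the new sketch.

An absorption does not change the base. Suppose that inputs of sizes $s_1,\dots,s_k$ have been absorbed since the base was made. Their answer functions were $e(s_i)$-estimates, so it remains to bound the loss in the buffers.

At $x\notin P$, the coarse buffer loses at most $\varepsilon n_02^{-r_0}\le\alpha n_0$. This is covered by the spare allowance in (I1).

At $x\in P$, an input placed in fine buffer $j$ loses at most $g_j-1\le\beta s_i$ by rounding, and it adds at most $\beta r_js_i$ to the error of $g_jG_j$. Together, this is at most $2\beta s_i\log(n/s_i)$.

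In both cases $\hat A(x)\le R(x)$, and $R(x)-\hat A(x)-\alpha n\operatorname{dep}(x)$ is at most
$$e(n_0)+\sum_i\Big(e(s_i)+2\beta s_i\log\frac n{s_i}\Big)\le e(n)-\beta\sum_is_i\log\frac n{s_i}\le e(n)-\beta(n-n_0).$$
Finally, $\hat A\le A\le R$, because $R$ is nondecreasing and integral. ∎

## 5 The lower bound

**Theorem 2.** *There are absolute constants $c,\kappa_0>0$ such that the following holds. Suppose that $\varepsilon\ge\min(U,N)^{-1/2}$ and*
$$\kappa:=\min\big\{\log\log U,\ \log\log N,\ (\log\varepsilon^{-1})^{1/4}\big\}\ge\kappa_0 .$$

1. *Every deterministic fully mergeable sketch with additive error $\varepsilon$ uses at least $c\,\kappa\,\varepsilon^{-1}\log N$ bits.*
2. *If also $U\ge\log^4N$, then every such sketch with relative error $\varepsilon$ uses at least $c\,\kappa\,\varepsilon^{-1}\log^2N$ bits.*

*Both bounds hold even if the input size is available to the sketch for free.*

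We construct the input distributions in Sections 5.1 and 5.2, use them against a sketch in Section 5.3, and choose the parameters in Section 5.4. The notation of Sections 3 and 4 is no longer in force.

### 5.1 Gadgets and processes

Fix a large integer $h$ and put
$$T=h^h,\qquad q=\lceil3\log T\rceil,\qquad\delta=T^{-2},\qquad\Sigma=(\{0,\dots,15\}\times\{0,1\})^q .$$
We order $\Sigma$ and the universe $\Sigma^D$ lexicographically. For a string $a$ over $\Sigma$, let $[a]$ be the interval of points that begin with $a$.

A *shape* assigns a *position* $p_v\in\{0,\dots,15\}$ to every binary string $v$ of length less than $q$. For each $b\in\{0,1\}^q$, it selects the symbol
$$(p_\emptyset,b_1,\ p_{b_1},b_2,\ \dots,\ p_{b_1\cdots b_{q-1}},b_q)\in\Sigma .$$
A *gadget* consists of an address $a$ of length less than $D$, a shape and a weight. Its *interval* is $[a]$, and its *leaves* are the $2^q$ intervals $[a\sigma]$ for the selected symbols $\sigma$. Its weight is spread uniformly over the points of its leaves.

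For $v$ of length $i<q$, the *branch* $v$ of *level* $i$ consists of the $2^{q-i}$ leaves for which $b$ begins with $v$. Their symbols share the first $2i$ entries. The *slot* of $v$ is the union of all $[a\sigma]$ such that $\sigma$ begins with these entries. The slots of one level are disjoint intervals. Each has 16 consecutive parts, and the branch lies in part $p_v$. Changing $p_v$ moves the branch to another part and changes nothing else.

A *configuration* $\omega$ is a finite collection of gadgets of total weight 1, possibly with auxiliary data, in which some gadgets are *active*. It defines a probability measure $\mu_\omega$ on $\Sigma^D$. The leaves and branches of active gadgets are also called active.

**Definition 2** (Process). A *process* of length $\tau$ and depth $D$ is a finite Markov chain of configurations $\omega_0,\dots,\omega_{\tau-1}$ with the following properties.

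- **(P1)** $\mathbb E[\mu_{\omega_{t+1}}\mid\omega_t]=\mu_{\omega_t}$.
- **(P2)** There are fixed numbers $Q_t,a_t$ such that $\omega_t$ has $Q_t$ active gadgets, each of weight $a_t$, with disjoint intervals.
- **(P3)** Given the rest of $\omega_t$, the shapes of its active gadgets are independent and uniform.
- **(P4)** Given $\omega_{t+1}$ and an active leaf $\lambda$ of it, the expected fraction of the active gadgets of $\omega_t$ whose intervals lie in $\lambda$ is at least $(1-\delta)/(2^qQ_{t+1})$.
- **(P5)** The expectations of $\mu_{\omega_0}$ and of its active part are multiples of the uniform measure.

Property (P4) is the hiding property. Almost all the places that matter at time $t$ lie in active leaves of $\omega_{t+1}$, but $\omega_{t+1}$ does not reveal in which.

**Observation 2.** *Property (P4) also holds between times $t$ and $t+j$, with the bound $(1-\delta)^j/(2^qQ_{t+j})$.*

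*Proof.* Use induction on $j$, and condition on $\omega_{t+j}$ and $\omega_{t+j+1}$. By the Markov property, the interval of each active gadget of $\omega_{t+j}$ contains an expected fraction at least $(1-\delta)^j/Q_{t+j}$ of the active gadgets of $\omega_t$. Now apply (P4) to the last step. ∎

### 5.2 A long process with few gadgets

**Lemma 4.** *For large $h$, there are a process of length $T$ and a number $\eta$ such that, for all $t$,*
$$|\Sigma|^D\le2^{T^4},\qquad 2^{-(\log T)^4}\le\eta\le\tfrac14,\qquad\eta\le a_t\le2\eta,\qquad Q_ta_t\ge\tfrac12 .$$

*Proof.* A single active gadget with the empty address and a uniform shape is a process of length 1 and depth 1. We apply $h$ times a construction that turns a process $\mathcal P$ of length $\tau$ and depth $D$ into a process of length $h\tau$. Let $B=h^2$ and $J=8h^3$. Let $l$ be a label length, fixed below, and let $E=l+D$.

**Clusters and stacks.** A *cluster of class $j$* has an address $a\in\Sigma^{l+jE}$ and consists of $B^j$ independent copies of $\mathcal P$. The copies receive distinct, uniformly random labels from $\Sigma^l$. We prefix all addresses in a copy by $a$ followed by its label.

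The new process has phases $s=0,\dots,h-1$, each consisting of $\tau$ configurations. In phase $s$, a *stack of class $j$* has a root in $\Sigma^l$ and consists of $h-s$ nested clusters, of classes $j-(h-s-1),\dots,j$. It is generated from the outside in.

- The address of the first cluster is the root followed by uniform symbols.
- To obtain the next address, choose a uniform copy in the current cluster. Append to the current address the label of this copy and a point of $\Sigma^D$ drawn from the normalized active part of its initial configuration.

The last cluster is the *core* and the others are *shells*. During a phase, the copies in the core run through $\mathcal P$ independently, while those in the shells stay in their initial configurations.

By (P5), the address of every cluster is uniform among the strings of its length that extend the root. It is also independent of the contents of that cluster. Together with (P1) and (P5), this gives:

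$(*)$ *At every time, the expected measure of each cluster is uniform on the interval of its root.*

**Phases.** For $0\le s\le h-2$, let $M_s=1+B^{s+2}+\dots+B^h$, so that $1/M_s\le\delta$. Define
$$\nu_0(j)=B^{h+J-j}\prod_sM_s\quad\text{for }h\le j<h+J,\qquad\nu_0(j)=0\quad\text{otherwise},$$
$$\nu_{s+1}(j)=\Big(1-\frac1{M_s}\Big)\nu_s(j+1)+\frac{\nu_s(j-h)}{M_s}.$$
By induction, $\nu_s(j)$ is a multiple of $\prod_{s'\ge s}M_{s'}$, and it vanishes unless $h-s\le j<h+J+sh$.

In phase $s$ there are $\nu_s(j)$ stacks of class $j$. Their roots are distinct and uniformly random, and given the roots and classes, the stacks are independent. A configuration records only the current stacks, and nothing about their history.

Every copy of $\mathcal P$ is scaled to total weight $c_s$. Here $1/c_0$ is the number of copies in phase 0, and $c_{s+1}=c_s/(1-1/M_s)$. Note that $\log(1/c_0)=O(h^3\log h)$. We will see that the total weight stays 1, so there are never more than $1/c_0$ copies. Hence $l=\lceil\log(1/c_0)\rceil$ provides enough labels and roots.

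**Changing the phase.** At the end of phase $s\le h-2$, choose in each class a uniformly random set containing a $1/M_s$ fraction of its stacks. Consider a stack of class $j$.

- If it is not chosen, delete its core. It becomes a stack of class $j-1$.
- If it is chosen, draw a point from the normalized measure of its core, and let $y$ be the prefix of this point of length $l+(j+1)E$. Replace the stack by a fresh stack of class $j+h$, whose first address is $y$ followed by uniform symbols.

The fresh stack has clusters of classes $j+s+2,\dots,j+h$, so its first address is longer than $y$.

By $(*)$, the string $y$ is uniform given the root. Thus, in both cases, the new stack has the law prescribed for its new class. This remains true when we condition on the roots, the old classes and the chosen sets, and the stacks are then still independent. The assignment of classes to roots stays uniform by symmetry. So the new configuration has the law prescribed for phase $s+1$. Moreover, the contents of a stack give no information about which of the two cases produced it.

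**The martingale property.** Within a phase, (P1) is inherited from $\mathcal P$. At a change of phase, a shell survives with probability $1-1/M_s$, and its weight grows by the inverse factor.

A fresh stack has $(M_s-1)B^j$ copies, so its weight is $M_sB^jc_s$. This is $M_s$ times the weight of the old core. Given $y$, its expected measure is uniform on $[y]$, by the argument for $(*)$. The measure of the old core is also uniform on each such interval $[y]$. Since the replacement has probability $1/M_s$, (P1) follows.

The same calculation shows that the total weight of the shells in class-$j$ stacks passes exactly to class $j-1$, and that of their cores passes exactly to class $j+h$. In particular, the total weight stays 1.

**Active gadgets.** Call class $j$ *regular* in phase $s$ if $h+sh\le j<h+J-s$. We claim that each regular class has total weight $1/J$. This holds for $s=0$. If $j$ is regular in phase $s+1$, then $j+1$ and $j-h$ are regular in phase $s$. Class $j$ receives the shell weight of the former and the core weight of the latter, and these sum to $1/J$ because the core has the same share of every stack. This proves the claim. It follows that $\nu_s(j)B^j$ is the same for all regular $j$.

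All classes in $W_s=\{j:2h^2-s\le j<h+J-s\}$ are regular. Declare a gadget active if it is active in its copy of $\mathcal P$ and this copy lies in the core of a stack with class in $W_s$.

Property (P2) is then inherited from $\mathcal P$. So are (P3) and, within a phase, (P4), because the copies in the cores are independent of each other and of the rest of the configuration. Property (P5) follows as $(*)$ did, since each root is uniform.

**Hiding at a change of phase.** Fix the new configuration and an active leaf $\lambda$, lying in a stack of class $j\in W_{s+1}$. This stack arose by the deletion of a core with conditional probability
$$(1-1/M_s)\,\nu_s(j+1)/\nu_{s+1}(j).$$
In that case, the deleted core had class $j+1\in W_s$, so it held a $1/(|W_s|\nu_s(j+1))$ fraction of the active gadgets. By the rule for generating addresses, it lay inside $\lambda$ with conditional probability $1/(B^jQ_02^q)$, where $Q_0$ refers to $\mathcal P$.

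Since $|W_s|=|W_{s+1}|$, the product of these three numbers is
$$\frac{1-1/M_s}{2^q\,|W_{s+1}|\,\nu_{s+1}(j)B^jQ_0}.$$
The denominator is the number of active leaves in the new configuration. This proves (P4).

**Parameters.** One application of the construction multiplies the active weight by at least $(1-2h^2/J)(1-1/B)\ge1-1/(2h)$. After $h$ applications, $Q_ta_t\ge1/2$.

Let $\eta=c_0^h$. Then $\eta\le a_t\le\eta(1-\delta)^{-h^2}\le2\eta$, and $\log(1/\eta)=O(h^4\log h)\le(\log T)^4$ for large $h$.

The new depth can be taken to be $l+(h+J+h^2)E$, so one application multiplies $l+D$ by at most $11h^3$. In the end, $\log|\Sigma|^D\le5q(l+1)11^hT^3\le T^4$ for large $h$. ∎

### 5.3 Accumulating uncertainty

We treat both kinds of error at once. A *$\Lambda$-lane sketch* is a deterministic fully mergeable sketch whose items are $\Lambda$-tuples of points of $\Sigma^D$. An input has one rank function for each coordinate, and we view these together as a function on $X=[\Lambda]\times\Sigma^D$. The process and the number $\eta$ are those of Lemma 4.

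**Lemma 5.** *Let $K\ge\max\{3T/\eta,\ |\Sigma|^2,\ 4\ln(4|X|)\}$ be an integer. Suppose that, for each input size $n\le K^{5T}$, a $\Lambda$-lane sketch has at most $2^S$ states, and that any two inputs of size $n$ that can produce the same state have ranks differing by at most $\eta n$. Then, for large $h$,*
$$S=\Omega(\Lambda\eta^{-1}\,T\log T\,\log K).$$

The proof takes the rest of this subsection. Run an independent copy of the process in each lane, and let $\omega_t$ now denote the tuple of their configurations. Let $F_\omega:X\to[0,1]$ be the cumulative distribution function of $\mu_\omega$ in each lane.

**Envelopes.** By a *state* $s$ we now mean a reachable state together with its input size $|s|$. Let $L_s$ and $H_s$ be the pointwise minimum and maximum of the rank functions of all inputs that can produce $s$. Then $H_s-L_s\le\eta|s|$. If $s$ is the merge of $s'$ and $s''$, then
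$$L_s\le L_{s'}+L_{s''},\qquad H_s\ge H_{s'}+H_{s''}. \tag{1}$$
The *value* of $s$ for $\omega$ is
$$\operatorname{val}_\omega(s)=\operatorname*{avg}_{\lambda}\ \min_{x\in\lambda}\big(H_s(x)-|s|F_\omega(x)\big),$$
where $\lambda$ ranges over the active leaves of $\omega$. Define $\operatorname{val}^*_\omega(s)$ in the same way, with the intervals of active gadgets in place of leaves. We have $\operatorname{val}^*_\omega\le\operatorname{val}_\omega$, and by (1) both are superadditive under merges.

The input with rank function $\lfloor kF_\omega\rfloor$ produces a state of size $k$ with $L\le kF_\omega$ and $H\ge kF_\omega-1$. We call it a *plain state*.

For $0\le t<T$, set
$$n_t=K^{5(T-t)},\qquad\xi_t=2(T-t)/K,\qquad\zeta_t=3(T-t)\eta .$$
A state $s$ of size $n_t$ is *feasible* for a configuration $\omega$ at time $t$ if
$$L_s\le n_t(F_\omega+\xi_t),\qquad H_s\ge n_t(F_\omega-\zeta_t).$$
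Define $\gamma_t$ so that $n_t\gamma_t$ is the expectation, over $\omega_t$, of the largest value of a feasible state. Plain states are feasible and $\xi_t\le\eta$, so
$$-\eta\le\gamma_t\le2\eta. \tag{2}$$
Later times correspond to smaller inputs. We first show that the uncertainty of small states carries over to earlier configurations.

**Lemma 6** (Inheriting uncertainty). *Let $j\ge1$, $t+j<T$ and $m=K^3n_{t+j}$. For each configuration $\omega$ at time $t$, there is a state $s_j(\omega)$ of size $m$ with*
$$L\le m(F_\omega+\xi_{t+j}+1/K),\qquad H\ge m(F_\omega-\zeta_{t+j}-1/K),$$
*such that $\mathbb E\operatorname{val}^*_{\omega_t}(s_j(\omega_t))\ge m(\gamma_{t+j}-5j\eta/T)$.*

*Proof.* For each configuration $\omega'$ at time $t+j$, fix a feasible state $s'$ of largest value. Let $Y(\omega,\omega')=\operatorname{val}^*_\omega(s')/n_{t+j}\in[-1,1]$. The function $H_{s'}/n_{t+j}-F_{\omega'}+\zeta_{t+j}$ is nonnegative, so Observation 2 gives
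$$\mathbb E\,Y(\omega_t,\omega_{t+j})+\zeta_{t+j}\ge(1-j\delta)(\gamma_{t+j}+\zeta_{t+j}).$$
By (2) and $\delta=T^{-2}$, we get $\mathbb EY\ge\gamma_{t+j}-4j\eta/T$.

Given $\omega_t=\omega$, draw $K^3$ independent samples of $\omega_{t+j}$. By (P1), Hoeffding's inequality and $2(|X|+1)e^{-K/2}<1$, some outcome has both of the following properties:

- The average of $F_{\omega'}$ over the samples is within $1/K$ of $F_\omega$ everywhere.
- The average of $Y$ over the samples is within $1/K$ of its conditional mean.

Merge the states of these samples. By (1), the result has the required envelopes, and its $\operatorname{val}^*_\omega$ is at least $m(\mathbb E[Y\mid\omega]-2/K)$. Finally, $2/K\le\eta/T$. ∎

Next we show how to shift mass to the left without changing the law of the configuration, even when a few branches, chosen by the sketch, must stay in place.

**Lemma 7** (Undetectable shifts). *There is an absolute constant $0<\beta_0\le1/2$ with the following property. Let $\omega=\omega_t$, let $Z$ be a finite random variable independent of $\omega$, and fix a level $0\le i<q$. Suppose that some active branches of level $i$ are blocked, as a function of $(\omega,Z)$, and that their expected fraction is at most $\beta_0$. Then the positions of the unblocked active branches of level $i$ can be changed randomly so that the resulting configuration $\omega'$ has the same law as $\omega$ and*
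$$\mathbb E\operatorname*{avg}_\lambda\ \min_{x\in\lambda}\big(F_{\omega'}(x)-F_\omega(x)\big)\ge\frac{a_t2^{-i}}{16},$$
*where $\lambda$ ranges over the active leaves of $\omega$.*

*Proof.* Let $p\in\mathbb Z_{16}^C$ list the positions of all active branches of level $i$. Let $\Xi$ consist of $Z$ and the rest of $\omega$. By (P3), $p$ is uniform given $\Xi$.

Put $Y_v=p_v$ if branch $v$ is blocked, and $Y_v=*$ otherwise. By subadditivity and concavity, the entropy of $Y$ is at most $C(\mathrm H_2(\beta_0)+\beta_0\ln16)$, where $\mathrm H_2$ is the binary entropy in nats. Choose $\beta_0$ so that this is at most $C/512$.

Condition on $(\Xi,Y)$, and let $\pi$ be the conditional law of $p$. Since $Y$ is a function of $(\Xi,p)$, the relative entropy of $\pi$ with respect to the uniform law is $\ln(1/\Pr[Y\mid\Xi])$. Its expectation is at most $C/512$.

Use Fact 2 to couple $p$ with a uniform vector. Subtract 1 modulo 16 from every coordinate of that vector, which keeps it uniform. Then apply the same coupling in reverse to obtain $p'$.

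The conditional law of $p'$ is again $\pi$. Hence $p'$ agrees with $p$ on the blocked branches, and $\omega'$ has the law of $\omega$. By Jensen's inequality, the expected number of $v$ with $p'_v\not\equiv p_v-1$ is at most $2\sqrt{C^2/1024}=C/16$. Also, $p_v=0$ has probability $1/16$. So an expected fraction at least $7/8$ of the branches moves one part to the left.

Let $\theta=a_t2^{-i}$ be the weight of a branch. At a point in its slot, only the move of that branch affects $F$, and the change is at least $-\theta$. If the branch moves left, then the increase of $F$ on each of its old leaves is at least the weight of its old leaves further to the right. A branch has at least two leaves, so this averages to at least $\theta/4$. The expectation is therefore at least $\frac78\cdot\frac\theta4-\frac\theta8\ge\frac\theta{16}$. ∎

Put $\Delta=1+8\eta S/(\Lambda\log K)$. If $\Delta>T^2$, then Lemma 5 holds, so assume that $\Delta\le T^2$. The next lemma is the only place where the size of the sketch is used.

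**Lemma 8** (Growth of uncertainty). *Let $c_1=\beta_0/32$. For each $t<T-1$, there are numbers $d_{t,j}\ge0$, for $1\le j<T-t$, such that $\sum_jd_{t,j}\le\Delta$ and*
$$\gamma_t-\gamma_{t+j}+\frac{6j\eta}T\ge\frac{c_1\eta}{1+d_{t,j}} .$$

*Proof.* Write $n=n_t$ and $\omega=\omega_t$, and let $m_j=K^3n_{t+j}=nK^{3-5j}$.

**Random offsets.** A *cell* is an interval $[a\sigma]$, where $a$ is the address of an active gadget and $\sigma\in\Sigma$ is arbitrary. There are $\Lambda Q_t|\Sigma|$ cells, and we index them in increasing order. Let $z$ be a vector of independent uniform elements of $[n/K]$, one for each cell, drawn independently of $\omega$. We view $z$ as a function on $X$ that vanishes outside the cells.

A state $s$ of size $k\le n$ is *admissible* for $(\omega,z)$ if
$$L_s\le k(F_\omega+\xi_t-1/K)+z,\qquad H_s\ge k(F_\omega-\zeta_t+1/K)-1. \tag{3}$$
Let $s(k,\omega,z)$ be an admissible state of size $k$ with the largest value, and let $v(k)$ be its expected value.

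Plain states are admissible. An admissible state becomes feasible when it is padded to size $n$ by merging with a plain state, and this lowers its value by at most 1. Hence
$$-1\le v(k)\le n\gamma_t+1. \tag{4}$$

**Few cells are tight.** A cell is *$j$-tight* for $s$ if the smallest slack on that cell in the first inequality of (3) lies in $[0,m_j)$.

Fix $\omega$ and $s$. A cell is $j$-tight only if its offset falls in a fixed half-open interval of length $m_j$. This has probability at most $m_jK/n\le K^{-j}$. For one cell, these events are nested in $j$, and for different cells they are independent. If $I_s$ counts the pairs (cell, $j$) such that the cell is $j$-tight for $s$, then
$$\mathbb E_zK^{I_s/2}\le\Big(1+\sum_{j\ge1}K^{-j/2}\Big)^{\Lambda Q_t|\Sigma|}\le2^{3\Lambda Q_t}.$$
Summing over the at most $2^S$ states of size $k$ and applying Jensen's inequality gives
$$\mathbb E_z\max_{|s|=k}I_s\le\frac{2(S+3\Lambda Q_t)}{\log K}.$$

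Now draw $k$ uniformly from $[n-m_1]$. Let $d_{t,j}$ be the expected number of $j$-tight cells of $s(k,\omega,z)$, divided by $\Lambda Q_t$. Since $Q_t\ge1/(4\eta)$, we get $\sum_jd_{t,j}\le\Delta$.

**One merge.** Fix $j$, and let $i\ge0$ be least with $d_{t,j}\le\beta_02^i$. Then $2^i\le2(1+d_{t,j})/\beta_0$, and $i<q$ because $d_{t,j}\le T^2$.

Block an active branch of level $i$ if its slot contains a $j$-tight cell of $s(k,\omega,z)$. The slots are disjoint unions of cells, so the expected blocked fraction is at most $\beta_0$. Apply Lemma 7 with $Z=(k,z)$ to obtain $\omega'$, and merge $s(k,\omega,z)$ with the state $s_j(\omega')$ of Lemma 6.

We check that the result is admissible for $(\omega,z)$.

- For the first inequality of (3), note that $\xi_{t+j}+1/K\le\xi_t-1/K$. On $j$-tight cells and outside all cells, $F_{\omega'}=F_\omega$. On the other cells, the slack was at least $m_j$, which covers $m_j(F_{\omega'}-F_\omega)$.
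- For the second inequality, use $F_{\omega'}\ge F_\omega-2\eta$ and $\zeta_{t+j}+1/K+2\eta\le\zeta_t-1/K$.

The active gadgets of $\omega$ and $\omega'$ have the same intervals. So the merge increases $\operatorname{val}_\omega$ by at least
$$\operatorname{val}^*_{\omega'}(s_j(\omega'))+m_j\operatorname*{avg}_\lambda\ \min_{x\in\lambda}\big(F_{\omega'}(x)-F_\omega(x)\big).$$
Since $\omega'$ has the law of $\omega_t$, Lemmas 6 and 7 yield
$$\mathbb E_k\big[v(k+m_j)-v(k)\big]\ge m_jG,\qquad\text{where}\quad G=\gamma_{t+j}-\frac{5j\eta}T+\frac{c_1\eta}{1+d_{t,j}} .$$

**Telescoping.** The sum of $v(k+m_j)-v(k)$ over $k\in[n-m_1]$ collapses to $m_j$ differences, each at most $n\gamma_t+2$ by (4). Thus $(n-m_1)G\le n\gamma_t+2$. Since $G\le1$, we conclude that
$$G\le\gamma_t+(m_1+2)/n\le\gamma_t+\eta/T .\qquad∎$$

*Proof of Lemma 5.* Let $T'=\lfloor T/2\rfloor$ and $1\le j\le T'$. Sum the inequality of Lemma 8 over $0\le t<T'$. By (2), the differences $\gamma_t-\gamma_{t+j}$ telescope to at most $3j\eta$. Hence
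$$\sum_{t<T'}\frac1{1+d_{t,j}}\le\frac{6j}{c_1},\qquad\text{and so}\qquad\sum_{t<T'}(1+d_{t,j})\ge\frac{c_1T'^2}{6j}$$
by the Cauchy–Schwarz inequality. Summing over $j\le T'$ gives $T'^2+T'\Delta\ge(c_1/6)\,T'^2\ln T'$. Therefore $\Delta=\Omega(T\log T)$, which is the claimed bound on $S$. ∎

### 5.4 Proof of Theorem 2

Let $h$ be the largest integer with $h\log h\le\kappa/5$, so that $\log T=\Theta(\kappa)$. If $\kappa_0$ is large enough, Lemma 4 gives
$$|\Sigma|^D\le2^{(\log U)^{4/5}}\le U^{1/4},\qquad\eta\ge\varepsilon^{1/625}\ge4\varepsilon .$$
Put $\Lambda_0=\lfloor\eta/(4\varepsilon)\rfloor$ and $K=\lfloor N^{1/(20T)}\rfloor$. Then
$$\Lambda_0\le\min(U,N)^{1/2},\qquad\Lambda_0/\eta=\Theta(\varepsilon^{-1}),\qquad K^{5T}\le N^{1/4},\qquad T\log K=\Theta(\log N).$$
Since $T\le(\log N)^{1/5}$, we have $\log K=\Omega((\log N)^{4/5})$. For $\Lambda\le N$, the three lower bounds on $K$ in Lemma 5 have logarithms $O((\log\log N)^4)$, so they are satisfied.

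**Additive error.** Place $\Lambda=\Lambda_0$ copies of $\Sigma^D$ side by side in $[U]$, and represent a tuple by one item in each copy. An input of $n\le K^{5T}$ tuples has $\Lambda_0n\le N$ items, and the number of items that precede each lane depends only on $n$. Two such inputs with the same state receive the same answers. Their ranks within each lane therefore differ by at most $2\varepsilon\Lambda_0n\le\eta n$. Lemma 5 gives $S=\Omega(\kappa\,\varepsilon^{-1}\log N)$.

**Relative error.** Place $\lfloor\frac14\log N\rfloor$ groups of $\Lambda_0$ lanes side by side, numbering the groups $0,1,\dots$ from the left. They fit into $[U]$ because $\log N\le U^{1/4}$. In a lane of group $i$, represent the coordinate of a tuple by $2^i$ equal items. The total number of items is at most $N$.

Every point in group $i$ has rank at most $2^{i+1}\Lambda_0n$. Two inputs with the same state thus have ranks differing by at most $2^{i+2}\varepsilon\Lambda_0n$ at such a point. After dividing by the multiplicity $2^i$, their ranks within the lane differ by at most $4\varepsilon\Lambda_0n\le\eta n$. Lemma 5 with $\Lambda=\Theta(\Lambda_0\log N)$ gives $S=\Omega(\kappa\,\varepsilon^{-1}\log^2N)$. ∎

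## 6 Conclusions

For $U=N^{\Theta(1)}$ and $\min(U,N)^{-1/2}\le\varepsilon\le2^{-(\log\log U)^4}$, deterministic fully mergeable quantile sketches with additive error take $\Theta(\varepsilon^{-1}\log\log U)$ words. Dropping either determinism or mergeability brings this down to $\Theta(\varepsilon^{-1})$.

Three questions remain open. Our bounds do not match for larger $\varepsilon$, and for constant $\varepsilon$ we do not know whether $O(1)$ words suffice. For relative error we prove only the lower bound, and it is open whether $O(\varepsilon^{-1}\log(\varepsilon N)\log\log U)$ words can be attained. Finally, our merge feeds the buffers one insertion at a time, which can take time polynomial in $N$. A version of Fact 1 with fast weighted insertions would remove this cost.
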